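\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\def\irr#1{{\rm Irr}(#1)}
\def\cent#1#2{{\bf C}_{#1}(#2)}
\def\norm#1#2{{\bf N}_{#1}(#2)}
\def\zent#1{{\bf Z}(#1)}
\def\oh#1#2{{\bf O}_{#1}(#2)}
\def\nor{\triangleleft\,}
\def\sbs{\subseteq}
\newcommand{\Out}{{\rm Out}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\PSU}{{\rm PSU}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\AAA}{{\sf A}}
\newcommand{\cA}{{\mathcal A}}

\begin{document}

\title{Characters of equal degree over a normal subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Howlett--Isaacs theorem, character triples, character degrees}
\subjclass[2020]{Primary 20C15; Secondary 20C25, 20D10}

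\begin{abstract}
Suppose that the irreducible characters of a finite group $G$ over an
invariant character $\theta$ of a normal subgroup $N$ all have degree
$d\theta(1)$. We show that $G/N$ has no components, that each of these
characters is induced from a subgroup which is solvable modulo $N$, and
that $G/N$ is solvable if $d$ has at most two prime divisors.
\end{abstract}

\maketitle

\section{Introduction}

Let $N$ be a normal subgroup of a finite group $G$, and let
$\theta\in\irr N$ be $G$-invariant. We say that the character triple
$(G,N,\theta)$ has {\bf constant degree} $d$ if $\chi(1)=d\theta(1)$
for every $\chi\in\irr G$ lying over $\theta$. If there is just one such
$\chi$, then $G/N$ is solvable by the theorem of R. B. Howlett and
I. M. Isaacs [HI]. Conjecture 11.1 of [N], usually attributed to
J. F. Humphreys, asks for the same conclusion whenever the degree is
constant. G. Navarro and N. Rizo [NR] obtained it when these characters
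are conjugate under automorphisms of $G$ that stabilize $N$.

Our first theorem needs no hypothesis beyond that of the conjecture. It
says that the conjecture is true up to induction.

\begin{thmA}
Suppose that $(G,N,\theta)$ has constant degree. Then the following hold.
\begin{enumerate}[(a)]
\item The generalized Fitting subgroup of $G/N$ is nilpotent.
\item Every $\chi\in\irr G$ over $\theta$ is induced from a character of
a subgroup $U\supseteq N$ such that $U/N$ is solvable.
\end{enumerate}
In particular, if some $\chi\in\irr G$ over $\theta$ is primitive, then
$G/N$ is solvable.
\end{thmA}

Our second theorem is an analogue of Burnside's $p^aq^b$-theorem.

\begin{thmB}
Suppose that $(G,N,\theta)$ has constant degree $d$. If $G/N$ is not
solvable, then it has a non-abelian composition factor $X$ such that at
least three primes divide both $|X|$ and $d$. In particular, $G/N$ is
solvable if $d$ has at most two prime divisors.
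\end{thmB}

For projective representations, this gives the conjecture for every
cohomology class of order $p^aq^b$. We do not prove the conjecture for
arbitrary $d$.

Equality of the degrees cannot be relaxed much in either theorem. Over a
faithful character of its center, the quasisimple group $6.\AAA_6$ has
degrees $6,6,12,12$. So two degrees are already too many in Theorem A,
and in Theorem B it is not enough to assume that the degrees are
$\{p,q\}$-numbers.

Earlier work has dealt with other restrictions on the ratios
$\chi(1)/\theta(1)$. R. J. Higgs [H1] studied the case where they are
powers of a prime. If they are all odd, then $G/N$ is solvable
([H2], [M]). If they are all prime to $p$, then $G/N$ has abelian Sylow
$p$-subgroups, by Navarro and P. H. Tiep [NT]. The conclusion of
Theorem A(a) is modelled on [HMNT], where it is obtained for groups with
an irreducible character induced from a nilpotent subgroup. Two of our
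tools, subgroups of prime power index and the Glauberman correspondence,
were brought to this subject in [HI] and used again in [NR]. We are
indebted to both papers for them.

Finally, Theorem B of [NR] describes the triples of constant degree with
$N=\oh\pi G$ when $G$ is $\pi$-separable. Theorem A allows us to remove
that hypothesis.

\begin{thmC}
Let $G$ be any finite group, let $\pi$ be a set of primes, and let
$N=\oh\pi G$. If $\theta\in\irr N$ is $G$-invariant, then $(G,N,\theta)$
has constant degree if and only if $G/N$ is an abelian $\pi'$-group.
\end{thmC}

All three theorems depend on the Classification of Finite Simple Groups.

\section{Non-abelian chief factors}

Our notation is that of [Is]. We write $\irr{G|\theta}$ for the set of
irreducible characters of $G$ over $\theta$, and $G_\theta$ for the
stabilizer of $\theta$. Isomorphisms of character triples preserve $G/N$
and the ratios $\chi(1)/\theta(1)$. By Theorem (11.28) of [Is], we may
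therefore replace a triple by a triple $(G,Z,\lambda)$ in which $Z$ is
central and $\lambda$ is faithful.

Suppose that $(G,N,\theta)$ is a character triple, $N\sbs K\nor G$ and
$\tau\in\irr{K|\theta}$. If $\psi\in\irr{G_\tau|\tau}$, then
$\psi^G\in\irr{G|\theta}$ by the Clifford correspondence, and
\begin{equation}\label{cliff}
\frac{\psi^G(1)}{\theta(1)}
=|G:G_\tau|\,\frac{\tau(1)}{\theta(1)}\,\frac{\psi(1)}{\tau(1)}\,.
\end{equation}
Thus, if $(G,N,\theta)$ has constant degree $d$, then $(G_\tau,K,\tau)$
has constant degree $d_1$, where $|G:G_\tau|d_1$ divides $d$.

When $Z\sbs\zent G$ and $\lambda\in\irr Z$ are fixed and $Z\sbs H\sbs G$,
we write $g(H)$ for the greatest common divisor of the degrees in
$\irr{H|\lambda}$. It divides the dimension of every ${\mathbb C}H$-module
on which $Z$ acts via $\lambda$. The following is essentially in
Lemma 2.1 of [NR].

\begin{lem}\label{gcd}
If $P/Z$ is a Sylow $p$-subgroup of $G/Z$, then $g(G)_p=g(P)$.
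In particular, every prime dividing $g(G)$ divides $|Z|$.
\end{lem}

\begin{proof}
Restriction shows that $g(P)$ divides $g(G)$, and induction shows that
$g(G)$ divides $|G:P|g(P)$. Also, $g(P)$ is a power of $p$. If $p$ does
not divide $|Z|$, then $\lambda$ extends to $P$ and $g(P)=1$.
\end{proof}

The next result limits how far $G$ can even out the degrees of a
subnormal subgroup.

\begin{thm}\label{ratio}
Suppose that $Z\sbs\zent G$ and that $(G,Z,\lambda)$ has constant degree.
Let $M/Z$ be a non-abelian chief factor of $G$, and let $M_1/Z$ be one of
its simple direct factors. Let $A$ be the group of automorphisms of $M_1$
induced by $\norm G{M_1}$, and let $I$ be the group of inner automorphisms
of $M_1$. If $\psi,\psi'\in\irr{M_1|\lambda}$, then the following hold.
\begin{enumerate}[(a)]
\item $\psi'(1)$ divides $|A:I|\psi(1)$.
\item If the stabilizer of $\psi'$ in $A$ is $I$, then $\psi'(1)$ divides
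$\psi(1)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $d$ be the common degree, and let $M_1/Z,\ldots,M_n/Z$ be the simple
factors of $M/Z$. Since they are perfect, $M$ is the central product of
the $M_i$. For $x\in G$, let $c_x$ be the map $y\mapsto xyx^{-1}$, and
write $c_x(M_i)=M_{x(i)}$.

Let $\Omega_i$ be the set of isomorphisms $M_1\to M_i$ induced by elements
of $G$, taken modulo $I$. Thus $|\Omega_i|=|A:I|$. The group $G$ acts on
$\Omega=\Omega_1\times\cdots\times\Omega_n$: the element $x$ sends the
tuple $(\phi_iI)$ to the tuple with entry $c_x\phi_iI$ in position $x(i)$.
The subgroup $M$ acts trivially.

Fix $\omega=(\phi_iI)\in\Omega$ together with the representatives
$\phi_i$, and let
$$C=\{x\in G \mid c_x\phi_i=\phi_{x(i)} \hbox{ for all } i\}\,.$$
Then $G_\omega=MC$ and $M\cap C=Z$. Let $W$ be a module affording $\psi$.
We let $\phi_i(y)$ act on $W^{\otimes n}$ as $y$ acts on the $i$-th
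factor. This makes $W^{\otimes n}$ an irreducible $M$-module, whose
character $\tau$ lies over $\lambda$. Define $\tau'$ from $\psi'$ in the
same way.

Suppose that $Z\sbs D\sbs C$, and let $H=MD$. Letting $D$ permute the
tensor factors, we extend $\tau$ to a character $\tilde\tau$ of the
external semidirect product $M\rtimes D$. By Gallagher's theorem, the
irreducible characters of $M\rtimes D$ over $\tau$ are the
$\tilde\tau\eta$ with $\eta\in\irr D$. Now $H$ is the quotient of
$M\rtimes D$ by $\{(z,z^{-1})\mid z\in Z\}$, and $\tilde\tau\eta$ is a
character of this quotient exactly when $\eta$ lies over $\lambda$. Hence
the degrees in $\irr{H|\tau}$ are the numbers $\psi(1)^n\eta(1)$ with
$\eta\in\irr{D|\lambda}$. The same holds for $\tau'$ and $\psi'$.

Inducing the members of $\irr{H|\tau}$ to $G$, we see that $d$ divides
$|G:H|\psi(1)^ng(D)$. On the other hand, the $\tau'$-homogeneous component
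of an irreducible $G$-module over $\tau'$ is an $H$-module of dimension
$d/|G:G_{\tau'}|$, so this dimension is divisible by $\psi'(1)^ng(D)$.
Therefore
\begin{equation}\label{div}
|G:G_{\tau'}|\,\psi'(1)^n \quad\hbox{divides}\quad |G:H|\,\psi(1)^n\,.
\end{equation}

To prove (a), let $p$ be a prime and let $P/Z$ be a Sylow $p$-subgroup of
$G/Z$. Choose $\omega$ in a shortest $P$-orbit, so that $|P:P_\omega|$
divides $|\Omega|=|A:I|^n$. Take $H=MP\cap G_\omega$ and $D=H\cap C$.
Then $|G:H|_p=|P:P_\omega|$, and (\ref{div}) gives
$\psi'(1)_p\le |A:I|_p\,\psi(1)_p$.

To prove (b), notice that $x\in G$ fixes $\tau'$ if and only if all the
automorphisms $\phi_{x(i)}^{-1}c_x\phi_i\in A$ fix $\psi'$. By hypothesis,
this means that $G_{\tau'}=G_\omega$. Now apply (\ref{div}) with $D=C$.
\end{proof}

\section{Quasisimple groups}

We show here that the degrees of a quasisimple group violate
Theorem \ref{ratio}(a), with one exception.

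\begin{thm}\label{quasi}
Let $K$ be a quasisimple group, let $S=K/\zent K$, and let
$\lambda\in\irr{\zent K}$ be faithful. If $K$ is not isomorphic to
$6.\AAA_6$, then there are $\psi,\psi'\in\irr{K|\lambda}$ such that
$\psi'(1)$ does not divide $|\Out(S)|\psi(1)$.
\end{thm}

\begin{proof}
Assume the contrary, and write $g=g(K)$. Then every degree in
$\irr{K|\lambda}$ divides $g|\Out(S)|$. By Lemma \ref{gcd}, every prime
dividing one of these degrees divides $|\zent K||\Out(S)|$. For groups of
Lie type, $t$ denotes the characteristic and $s=t^f$ the size of the
field.

\smallskip\noindent
{\sl Case 1.}~~{\sl $\zent K=1$.}
\smallskip

Here every degree of $S$ divides $|\Out(S)|$. If $S$ is alternating,
sporadic or the Tits group, then all degrees are powers of $2$, against
Theorem (6.9) of [Is]. Otherwise the Steinberg character has degree
$|S|_t>|\Out(S)|_t$. From now on, $\lambda\ne1$.

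\smallskip\noindent
{\sl Case 2.}~~{\sl $K=\SL_2(s)$ with $s\ge5$ odd, or $K=2.\AAA_n$ with
$n\ge6$.}
\smallskip

The group $\SL_2(s)$ has faithful irreducible characters of degrees $s+1$
and $s-1$. Hence $(s+1)/2$ divides $|\Out(S)|=2f$, which is false.

For $2.\AAA_n$, let $a=\lfloor n/2\rfloor+1$ and $b=n-a$. By Bertrand's
postulate there is a prime $r$ with $a<r<2a-2\le n$. By Schur's formula
[S], the spin characters of the double cover of the symmetric group
labelled by $(a,b)$ have degree a power of $2$ times
$\binom na(a-b)/n$. This is divisible by $r$, and so are the degrees of
their constituents on $K$. But $r$ is odd, a contradiction.

\smallskip\noindent
{\sl Case 3.}~~{\sl $K$ is a quotient of ${\bf G}^F$, where ${\bf G}$ is a
simple, simply connected algebraic group of rank at least $2$, $F$ is a
Steinberg map, and ${\bf G}^F\ne\SL_3(4)$.}
\smallskip

We view $\lambda$ as a character of $\zent{{\bf G}^F}$. Since
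$\lambda\ne1$, the group is untwisted or of type ${}^2A_n$, ${}^2E_6$ or
${}^2D_n$. Let $h\ge3$ be the Coxeter number. We choose an $F$-stable
maximal torus ${\bf T}$ and an integer $e$ as follows.
\begin{itemize}
\item In the untwisted case, $\epsilon=1$, $e=h$, and ${\bf T}$ is split.
\item In types ${}^2A_n$ and ${}^2E_6$, $\epsilon=-1$ and $F$ acts on the
character group of ${\bf T}$ as $-s$. We take $e=2h$, $h/2$ or $h$,
according as $h$ is odd, $h\equiv2\pmod 4$ or $4$ divides $h$.
\item In type ${}^2D_n$, $e=2n$ and ${\bf T}$ is maximally split.
\end{itemize}
Then $e\ge3$. Among the perfect groups ${\bf G}^F$ with non-trivial
center, $t^{ef}=64$ happens only for $\SL_3(4)$. By Zsigmondy's theorem,
there is a prime $r$ modulo which $t$ has order $ef$. In the first two
cases, $\epsilon s$ has order $h$ modulo $r$. In all cases $r$ divides
$|S|$, $r>h$ and $r>f$. Hence $r$ divides neither $|\zent K||\Out(S)|$ nor
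the order of the Weyl group.

Extend $\lambda$ to a linear character $\mu$ of ${\bf T}^F$, and let
$x\ne1$ be the corresponding element of the dual torus in the dual group
${\bf G}^*$. Write ${\bf C}=\cent{{\bf G}^*}x$. The irreducible
constituents of the Deligne--Lusztig character $R_{\bf T}^{\bf G}(\mu)$
lie over $\lambda$. By Lusztig's Jordan decomposition, their degrees are
divisible by $|{\bf G}^{*F}:{\bf C}^F|_{t'}$ (see Chapter 13 of [DM]).
The group ${\bf C}/{\bf C}^\circ$ is a section of the Weyl group. So we
have a contradiction once we show that $r$ does not divide
$|{\bf C}^{\circ F}|$.

As ${\bf G}^*$ has trivial center, the root system of ${\bf C}^\circ$ is a
proper closed subsystem of that of ${\bf G}^*$. Let $W'$ be its Weyl
group. In the first two cases,
$$|{\bf C}^{\circ F}|_{t'}=\prod_i|(\epsilon s)^{d_i}-1|\,,$$
where the $d_i$ are the degrees of $W'$. By inspection of the root
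systems, each component of a proper closed subsystem has Coxeter number
less than $h$. Thus $d_i<h$ for all $i$, and $r$ does not divide this
product.

In type ${}^2D_n$, the map $F$ acts on the character group of the dual
torus as $s\sigma$, where $\sigma\in W(B_n)$ changes the sign of one
coordinate and normalizes $W'$. An element of order $r$ in
${\bf C}^{\circ F}$ would lie in a maximal torus of type $w\sigma$ with
$w\in W'$, and by the choice of $r$, $w\sigma$ would be a negative
$n$-cycle. Then $W'\langle\sigma\rangle$ is a reflection subgroup of
$W(B_n)$ which contains a sign change and is transitive on the
coordinates. So it is all of $W(B_n)$, and $W'=W(D_n)$, which is false.

\smallskip\noindent
{\sl Case 4.}~~{\sl The remaining groups.}
\smallskip

The double covers of $\AAA_5$, $\PSL_3(2)$, $\PSL_4(2)$ and $\PSU_4(2)$
are $\SL_2(5)$, $\SL_2(7)$, $2.\AAA_8$ and ${\rm Sp}_4(3)$, which have
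been treated. So $S$ is sporadic or is one of
$$\AAA_6,\ \AAA_7,\ \PSL_3(4),\ \PSU_4(3),\ \PSU_6(2),\ {\rm Sp}_6(2),\
\Omega_7(3),$$
$$\Omega_8^+(2),\ G_2(3),\ G_2(4),\ F_4(2),\ {}^2E_6(2),\ {\rm Sz}(8)\,.$$
For these groups, $|\zent K||\Out(S)|$ is a $\{2,3\}$-number. The squares
of the degrees in $\irr{K|\lambda}$ add up to $|S|$, and there are at most
$k(S)$ of them, where $k(S)$ is the number of conjugacy classes of $S$.
Hence $g^2$ divides $|S|_{\{2,3\}}$ and $|S|\le k(S)g^2|\Out(S)|^2$, so
$$|S|_{\{2,3\}'}\le k(S)|\Out(S)|^2\,.$$
By [At], this leaves only
$$M_{12},\ \AAA_6,\ \AAA_7,\ \PSL_3(4),\ \PSU_4(3),\ \PSU_6(2),\
\Omega_8^+(2),\ G_2(3)\,.$$
The tables in [At] show that every proper cover of these groups with
cyclic center, other than $6.\AAA_6$ and $6.\AAA_7$, has a faithful
irreducible character of degree divisible by $5$ or $7$. A Galois
conjugate of it lies over $\lambda$, which is a contradiction. Finally,
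$6.\AAA_7$ has degrees $6$ and $24$ over $\lambda$, while
$|\Out(\AAA_7)|=2$.
\end{proof}

\section{Affine actions}

Let $V$ be a finite $\FF_pG$-module, and suppose that $G$ acts on an
affine space $\cA$ with translation module $V$. Averaging shows that every
$p'$-subgroup $H$ of $G$ fixes a point; it then fixes exactly
$|\cent VH|$ points. Similarly, if a Sylow $p$-subgroup fixes a point,
then so does $G$.

We need the following consequence of R. M. Guralnick's classification of
the subgroups of prime power index in simple groups.

\begin{thm}\label{gur}
Suppose that a non-abelian simple group $X$ has a solvable subgroup of
$p$-power index. Then either $X\cong\PSL_2(s)$ and $s+1$ is a power of
$p$, or $X\cong\PSL_3(2)$ and $p=7$, or $X\cong\PSL_3(3)$ and $p=13$.
\end{thm}

\begin{proof}
These are the cases of Theorem 1 of [G] in which the subgroup is solvable.
\end{proof}

\begin{lem}\label{affine}
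Suppose that a non-abelian simple group $X$ acts on a finite affine space
$\cA$ over $\FF_p$, and that all point stabilizers are solvable. Then
every orbit has length divisible by $p$. If at most two primes divide the
length of some orbit, then $p=2$ and $X\cong\PSL_3(2)$.
\end{lem}

\begin{proof}
Since $X$ fixes no point, neither does a Sylow $p$-subgroup, and the first
assertion follows. Assume now that all the orbit lengths are
$\{p,r\}$-numbers, where $r\ne p$. A Sylow $r$-subgroup fixes a point,
whose stabilizer has $p$-power index. So $X$ and $p$ are as in
Theorem \ref{gur}.

By Burnside's theorem, some prime $q\ne p,r$ divides $|X|$. Let $Q$ be a
Sylow $q$-subgroup of $X$, and let $n_q$ be the number of its conjugates.
Let $V$ be the translation module, which is faithful because $X$ does not
act by translations. Every point is fixed by a conjugate of $Q$, so
$|V|\le n_q|\cent VQ|$. That is,
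\begin{equation}\label{count}
|[V,Q]|\le n_q\,.
\end{equation}

As $X$ is perfect, $Q$ acts faithfully on $[V,Q]$ with determinant $1$.
In particular, $\dim[V,Q]\ge2$. If $X=\PSL_3(2)$ and $p=7$, then
$n_q\le28<7^2$. If $X=\PSL_3(3)$, $p=13$ and $q=3$, then $n_q=52<13^2$.
If $X=\PSL_3(3)$, $p=13$ and $q=2$, then $Q$ is semidihedral and does not
embed in $\SL_2(13)$, so $\dim[V,Q]\ge3$, while $n_q=351<13^3$. All these
contradict (\ref{count}).

Hence $X=\PSL_2(s)$, where $s=t^f\ge4$ and $s+1$ is a power of $p$. Let
$k=(s-1)/\gcd(2,s-1)$, which is odd. A Borel subgroup of $X$ is a
Frobenius group with kernel $U$ of order $s$ and complement of order $k$.
After extending scalars, the complement permutes semiregularly the
non-trivial eigenspaces of $U$ on $V$. Thus $\dim[V,U]\ge k$, and
$\dim[V,x]\ge 2k/3$ for every element $x$ of prime order in the
complement. Now either $q=t$ and $n_q=s+1$, or $q$ divides $k$ and
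$n_q=s(s+1)/2$. In both cases, (\ref{count}) gives
$$p^{2k/3}\le s(s+1)/2\,.$$
This fails for $s=4$ and $p=5$. It fails for even $s\ge8$, since
$p^{2k/3}>2^{s-1}$. If $s$ is odd, then $p=2$, and it fails for $s\ge31$.
Therefore $s=7$ and $p=2$, as wanted.
\end{proof}

Affine spaces arise for us as sets of extensions of a central character.

\begin{thm}\label{layer}
Suppose that $G$ is not solvable, $Z\sbs\zent G$, and $\lambda\in\irr Z$
is faithful. Let $M/Z$ be a chief factor of $G$ which is a $p$-group.
Assume that $G_\tau$ is solvable for all $\tau\in\irr{M|\lambda}$, and let
$\rho$ be the set of primes that divide some $|G:G_\tau|$. Assume also
that the order of each non-abelian composition factor of $G$ is divisible
by at most two primes in $\rho$. Then $p=2$, $2\in\rho$, and all the
non-abelian composition factors of $G$ are isomorphic to $\PSL_3(2)$.
\end{thm}

\begin{proof}
If $\zent M=Z$, then $\lambda$ is fully ramified in $M$ by Theorem (2.31)
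of [Is], and $G$ fixes the only character of $M$ over $\lambda$. This is
impossible, so $M$ is abelian. Hence $\cA=\irr{M|\lambda}$ is an affine
space on which $G$ acts, and its translation module $V=\irr{M/Z}$ is
irreducible.

The group $C=\cent GV$ acts on $\cA$ by translations, and these form a
submodule of $V$. Suppose that they form all of $V$. Then $G=CG_\tau$ and
$C/C_\tau\cong V$, so $G$ is solvable. Hence $C$ acts trivially on $\cA$.
In particular, $C$ is solvable.

Write $\bar G=G/C$, and let $K$ be a minimal normal subgroup of $\bar G$.
Then $\cent VK=0$, and so $K$ fixes no point of $\cA$: such a point would
be unique, and therefore fixed by $G$. Thus $K$ is not a $p'$-group. It is
not a $p$-group either, since $\cent VK=0$. So $K=X_1\times\cdots\times X_n$,
where the $X_i$ are isomorphic non-abelian simple groups. As $X_1$ is
subnormal in $\bar G$, its orbit lengths on $\cA$ divide those of $G$. By
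Lemma \ref{affine}, we have that $p=2\in\rho$ and $X_1\cong\PSL_3(2)$.

It remains to show that $\bar G/K$ is solvable. Since $K$ fixes no point,
$H^1(K,V)\ne0$. By Clifford's theorem, $V$ is a direct sum of
$\bar G$-conjugates of an irreducible $K$-module $W$, and
$H^1(K,W)\ne0$. The irreducible $\FF_2X_i$-modules are absolutely
irreducible of dimensions $1,3,3,8$, and the last one is projective.
By the K\"unneth formula, $W$ is a $3$-dimensional module for one of the
$X_i$, on which the other factors act trivially. Hence $\cent VD=0$,
where $D$ is a Sylow $7$-subgroup of $K$. Then $D$ fixes a unique point
of $\cA$, and so $\norm{\bar G}D$ fixes this point and is solvable. By the
Frattini argument, $\bar G/K$ is solvable.
\end{proof}

\section{The Glauberman correspondence}

The group $\PSL_3(2)$ is a true exception in Lemma \ref{affine}, because
it acts transitively on the affine space $\FF_2^3$. To exclude it we shall
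have to pass over a normal $2$-subgroup, keeping control of the odd parts
of the degrees. We do this with a theorem of E. C. Dade.

If an $r$-group $R$ acts on an $r'$-group $L$ and $\tau\in\irr L$ is
$R$-invariant, then $\tau^*\in\irr{\cent LR}$ denotes its Glauberman
correspondent (Chapter 13 of [Is]).

\begin{thm}\label{dade}
Suppose that $L\nor G$ is an $r'$-group and that $R$ is an $r$-subgroup of
$G$ with $LR\nor G$. Let $H=\norm GR$, let $Y\sbs R\cap\zent G$, and let
$\nu\in\irr Y$. Suppose that $\tau\in\irr L$ is $R$-invariant and that
$\psi\in\irr{H|\tau^*\times\nu}$. Then there is
$\chi\in\irr{G|\tau\times\nu}$ such that
$$\chi(1)/\tau(1)=\psi(1)/\tau^*(1)\,.$$
\end{thm}

\begin{proof}
Let $C=\cent LR=H\cap L$. We have $G=LH$ and $G_\tau=LH_{\tau^*}$. By the
Clifford correspondence, we may assume that $\tau$ is $G$-invariant.
Dade's theorem ([D]; see Theorem 6.5 of [T]) then asserts that the
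character triples $(G,L,\tau)$ and $(H,C,\tau^*)$ are isomorphic, via the
natural isomorphism $G/L\cong H/C$.

Suppose that $\tau\times1_Y$ corresponds to $\tau^*\times\mu$, so that
$\tau\times\nu$ corresponds to $\tau^*\times\mu\nu$. Let $P$ be a Sylow
$r$-subgroup of $H$. The canonical extension of $\tau$ to $LP$ extends
$\tau\times1_Y$, and therefore $\tau^*\times\mu$ extends to $CP$. Since
$\tau^*\times 1_Y$ also extends to $CP$, Gallagher's theorem shows that
$\mu$ extends to $P$. By Theorem (6.26) of [Is], $\mu$ extends to a linear
character $\tilde\mu$ of $H/C$. Take $\chi$ to be the character
corresponding to $\tilde\mu\psi$.
\end{proof}

\section{Theorem A}

\begin{proof}[Proof of Theorem A]
We first claim that if $(G,N,\theta)$ has constant degree, then $G/N$ has
no non-abelian minimal normal subgroup. We may assume that $N=Z$ is
central and that $\theta=\lambda$ is faithful. Suppose that $M/Z$ is such
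a subgroup, and use the notation of Theorem \ref{ratio}.

Let $K=M_1'$ and $S=M_1/Z$. Then $K$ is quasisimple, $M_1=KZ$ and
$\zent K=K\cap Z$. Restriction is a degree-preserving bijection from
$\irr{M_1|\lambda}$ onto $\irr{K|\lambda_{\zent K}}$. An automorphism of
$M_1$ which is trivial on $Z$ and on the perfect group $S$ is trivial.
So $|A:I|$ divides $|\Out(S)|$. By Theorems \ref{ratio}(a) and
\ref{quasi}, we conclude that $K\cong6.\AAA_6$.

Now there are $\psi,\psi'\in\irr{M_1|\lambda}$ of degrees $6$ and $12$,
and $\psi'$ takes different values on the two classes of elements of
order $5$ in $K$. The non-inner automorphisms of $K$ that centralize
$\zent K$ act on $\AAA_6$ as elements of $M_{10}-\AAA_6$, and they
interchange these two classes (see [At]). Hence the stabilizer of $\psi'$
in $A$ is $I$. By Theorem \ref{ratio}(b), $12$ divides $6$. This proves
the claim.

To prove (a), we may again assume that $N=Z$ is central. Let $E/Z$ be the
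product of the components of $G/Z$, and suppose that $E>Z$. Let
$Y/Z=\zent{E/Z}$. Since $E/Z$ is perfect, $E$ centralizes $Y$ by the three
subgroups lemma. If $\tau\in\irr{Y|\theta}$, then $(G_\tau,Y,\tau)$ has
constant degree by (\ref{cliff}). But $E/Y$ is a normal subgroup of
$G_\tau/Y$ which is a direct product of non-abelian simple groups. This
contradicts the claim.

We prove (b) by induction on $|G:N|$. We may assume that $G>N$. Let $M/N$
be a chief factor of $G$, which is abelian by the claim. Let
$\tau\in\irr M$ lie under $\chi$, and let $\psi\in\irr{G_\tau|\tau}$
induce $\chi$. As $(G_\tau,M,\tau)$ has constant degree, $\psi$ is induced
from a subgroup $U\supseteq M$ with $U/M$ solvable. Then $\chi$ is induced
from $U$, and $U/N$ is solvable. If $\chi$ is primitive, then $U=G$.
\end{proof}

\section{Theorem B}

We first dispose of $\PSL_3(2)$. For the induction to work, we assume only
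that the odd parts of the degrees are equal.

\begin{thm}\label{l32}
Let $(G,N,\theta)$ be a character triple such that every non-abelian
composition factor of $G/N$ is isomorphic to $\PSL_3(2)$. Suppose that the
numbers $\chi(1)/\theta(1)$, for $\chi\in\irr{G|\theta}$, all have the
same odd part $m$, and that $21$ does not divide $m$. Then $G/N$ is
solvable.
\end{thm}

\begin{proof}
Take a counterexample with $|G:N|$ as small as possible. We may assume
that $N=Z$ is central and that $\theta=\lambda$ is faithful. For a set of
primes $\sigma$, let $\lambda_\sigma$ be the restriction of $\lambda$ to
the Hall $\sigma$-subgroup $Z_\sigma$ of $Z$. The proper subgroups of
$\PSL_3(2)$ are solvable, so our hypothesis on composition factors passes
to sections of $G$. By (\ref{cliff}) and minimality, if $Z<M\nor G$, $M$
is solvable and $\tau\in\irr{M|\lambda}$, then $G_\tau$ is solvable and
the odd part of $|G:G_\tau|$ divides $m$.

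Let $L/Z=\oh2{G/Z}$, and let $K/L$ be a chief factor of $G$. Notice that
$L=L_2\times Z_{2'}$, where $L_2$ is a $2$-group.

\smallskip\noindent
{\sl Step 1.}~~{\sl $G/Z$ has no non-trivial normal $r$-subgroup for any
odd prime $r$.}
\smallskip

Otherwise there is a chief factor $M/Z$ which is an $r$-group. One of the
primes $3$ and $7$ does not divide $m$. Hence Theorem \ref{layer} applies,
and gives $r=2$.

\smallskip\noindent
{\sl Step 2.}~~{\sl $K/L$ is the direct product of $n\ge1$ copies of
$\PSL_3(2)$.}
\smallskip

Otherwise $K/L$ is an $r$-group for some odd prime $r$. Let $R$ be a Sylow
$r$-subgroup of $K$ and let $L_0$ be the $r$-complement of $L$, so that
$K=L_0R$. Let $H=\norm GR$. Then $H<G$ by Step 1, and $H$ is not solvable
because $G=L_0H$.

Let $\psi\in\irr{H|\lambda}$. Then $\psi$ lies over $\tau^*\times\lambda_r$
for some $R$-invariant $\tau\in\irr{L_0}$. Since $\tau^*$ is a constituent
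of the restriction of $\tau$, both lie over $\lambda_{r'}$. Both have
$2$-power degree, because $L_0/Z_{r'}$ is a $2$-group. By
Theorem \ref{dade}, there is $\chi\in\irr{G|\lambda}$ such that $\chi(1)$
and $\psi(1)$ have the same odd part. So $(H,Z,\lambda)$ is a smaller
counterexample.

\smallskip\noindent
{\sl Step 3.}~~{\sl We have $K=K_0\times Z_{2'}$, where
$L_2\sbs K_0\nor G$, and some $\phi\in\irr{K_0|\lambda_2}$ has $3$-defect
zero.}
\smallskip

The Schur multiplier of $K/L$ is a $2$-group. So we obtain the
decomposition by setting $K_0/L_2=(K/L_2)'$. Thus $K_0/L_2\cong K/L$ and
$|K_0|_3=3^n$.

If $L=Z$, then $K_0$ is a central product of $Z_2$ and $n$ groups
isomorphic to $\PSL_3(2)$ or $\SL_2(7)$. Each of these has a faithful
irreducible character of degree $6$, and so there is
$\phi\in\irr{K_0|\lambda_2}$ of degree $6^n$.

Suppose that $L>Z$. Let $F/L_2\sbs K_0/L_2$ be a direct product of $n$
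Frobenius groups of order $21$, one in each factor. This is a maximal
solvable subgroup of $K_0/L_2$. By Theorem (13.28) of [Is], $F$ fixes some
$\tau\in\irr{L_2|\lambda_2}$. The stabilizer in $G$ of
$\tau\times\lambda_{2'}\in\irr{L|\lambda}$ is solvable, and so $F$ is the
stabilizer of $\tau$ in $K_0$. By coprimeness, $\tau$ extends to $F$. By
Gallagher's theorem, some member of $\irr{F|\tau}$ has degree
$3^n\tau(1)$. It induces to $K_0$ the required character $\phi$.

\smallskip\noindent
{\sl Step 4.}~~{\sl Conclusion.}
\smallskip

Let $\chi\in\irr{G|\phi\times\lambda_{2'}}$. Let $P$ be a Sylow
$3$-subgroup of $G$, and let $P_0=P\cap K_0$. The constituents of
$\chi_{K_0}$ have $3$-defect zero, so $\chi$ vanishes on $P_0-\{1\}$. In a
module affording $\chi$, the fixed space of $P_0$ therefore has dimension
$\chi(1)/3^n$. Since $P_0\nor PZ$, this space is a $PZ$-module on which
$Z$ acts via $\lambda$. Hence $g(PZ)$ divides $\chi(1)/3^n$. But
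$g(PZ)=g(G)_3=m_3=\chi(1)_3$ by Lemma \ref{gcd}. This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem B]
Assume that the order of each non-abelian composition factor of $G/N$ has
at most two prime divisors in common with $d$. We prove that $G/N$ is
solvable by induction on $|G:N|$. We may assume that $N=Z$ is central,
that $\theta=\lambda$ is faithful, and that $G$ is not solvable.

Let $M/Z$ be a chief factor of $G$. It is abelian by Theorem A. Let
$\tau\in\irr{M|\lambda}$. By (\ref{cliff}), $(G_\tau,M,\tau)$ has constant
degree dividing $d$, and $|G:G_\tau|$ divides $d$. The non-abelian
composition factors of $G_\tau/M$ are sections of those of $G$, so
$G_\tau$ is solvable by induction.

By Theorem \ref{layer}, $d$ is even and all the non-abelian composition
factors of $G$ are isomorphic to $\PSL_3(2)$. By our assumption, $21$ does
not divide $d$. Now Theorem \ref{l32} shows that $G$ is solvable, a
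contradiction.
\end{proof}

\section{Theorem C}

Theorem C is a special case of the next result, which is Theorem 6.4 of
[NR] without the hypothesis that $G/N$ be $\pi$-separable. The comparison
of $\mu\hat\theta$ with $\hat\theta$ below is adapted from the proof of
that theorem, which is due to Isaacs, Navarro and Rizo. As usual,
$o(\theta)$ is the determinantal order of $\theta$.

\begin{thm}
Let $(G,N,\theta)$ be a character triple such that $o(\theta)\theta(1)$ is
a $\pi$-number and $\oh\pi{G/N}=1$. Then $(G,N,\theta)$ has constant
degree if and only if $G/N$ is an abelian $\pi'$-group.
\end{thm}

\begin{proof}
By Theorem 6.4 of [NR], the result is true if $G/N$ is $\pi$-separable.
So it suffices to assume that the triple has constant degree $d$, and to
prove that $G/N$ is solvable.

If $q\notin\pi$ and $Q/N$ is a Sylow $q$-subgroup of $G/N$, then $\theta$
extends to $Q$ by Corollary (8.16) of [Is], and so $d$ divides $|G:Q|$.
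Hence $d$ is a $\pi$-number.

Let $U/N$ be the Fitting subgroup of $G/N$, which is a $\pi'$-group. If
$\xi\in\irr{U|\theta}$, then $\xi(1)/\theta(1)$ divides both $d$ and
$|U:N|$. So every such $\xi$ extends $\theta$, and $U/N$ is abelian by
Gallagher's theorem. By Theorem A(a), we have $\cent{G/N}{U/N}=U/N$. Let
$\hat\theta$ be the unique extension of $\theta$ to $U$ such that
$o(\hat\theta)$ is a $\pi$-number. It is $G$-invariant.

Let $\mu\in\irr{U/N}$, and let $S=G_\mu$, which is also the stabilizer of
$\mu\hat\theta$. By (\ref{cliff}), the triple $(S,U,\mu\hat\theta)$ has
constant degree $d/|G:S|$. We claim that $\mu$ extends to $S$. By
Corollary (11.31) of [Is], it is enough to extend $\mu$ to $Q$, where
$Q/U$ is a Sylow $q$-subgroup of $S/U$. If $q\in\pi$, this follows from
Corollary (8.16) of [Is]. If $q\notin\pi$, then $\hat\theta$ extends to
$Q$ by the same corollary, and $\mu\hat\theta$ extends to $Q$ because $q$
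does not divide $d$. Then $\mu$ extends to $Q$ by Gallagher's theorem.

Multiplying by an extension of $\mu$, we see that $(S,U,\hat\theta)$ also
has constant degree $d/|G:S|$. Fix $\chi\in\irr{G|\hat\theta}$. Then
$\chi_S$ is a sum of $|G:S|$ irreducible characters, so
$[\chi_S,\chi_S]\ge|G:S|$. By Lemma (2.29) of [Is], $\chi$ vanishes off
$S$. As $\mu$ varies, the subgroups $S$ intersect in $U$. Hence $\chi$
vanishes off $U$, and it is the only irreducible character of $G$ over
$\hat\theta$. By the Howlett--Isaacs theorem, $G/U$ is solvable, and
therefore so is $G/N$.
\end{proof}

\end{document}
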